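\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\rh}{\mathcal{RH}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\inter}[1]{\subsection*{\hfil\normalsize\normalfont\slshape #1\hfil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the moduli theorem\\ for pre-$\D$-modules}
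\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nitsure and Sabbah on the moduli
of semistable pre-$\D$-modules with singularities along a smooth divisor.
It rests on the observation that neither the S-equivalence class nor the
stability of a pre-$\D$-module $(E,F,t,s)$ depends on the maps $t$ and
$s$. The same observation gives the moduli of perverse sheaves and the
Riemann-Hilbert morphism.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the moduli of pre-$\D$-modules on a smooth
complex projective variety $X$ with a smooth divisor $S$. These objects
are $\cO$-coherent models of regular holonomic $\D$-modules. Each consists
of a logarithmic connection $E$, a logarithmic module $F$ on $S$, and maps
$t:E|S\to F$ and $s:F\to E|S$ which factor the residue.

Simpson [S] constructed the moduli of semistable modules over a sheaf of
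rings of differential operators, and Nitsure [N1] that of logarithmic
connections. This takes care of $E$ and $F$ separately.

Nitsure and Sabbah then treated the quadruples. Their main theorem
[NS, Theorem 4.19] provides a quasiprojective coarse moduli scheme, and
describes its points and its stable locus. The scheme itself comes quickly
from [S], and most of the work lies in the description. This uses the
Hilbert-Mumford theorem, limits of one-parameter subgroups in Quot schemes,
a combinatorial criterion for stability in terms of jump points, and a
projective scheme of filtrations. Later Nitsure [N2] allowed normal
crossings, improved the quotient construction, and simplified the treatment
of stability. He also withdrew a false ``only if'' from part (3) of the
theorem. As far as we know, [N2] is the simplest treatment so far.

We prove the whole theorem, with a correct converse in part (3), without
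analysing orbit closures or parametrizing filtrations. Two elementary facts
take the place of those steps. First, the S-equivalence class of
$(E,F,t,s)$ is determined by the Jordan-H\"older factors of $E$ and $F$.
So Simpson's moduli spaces already separate the classes. Second, stability
can be read off from the stability of $E$ and $F$ and the rank of the
residue. So it is visibly an open condition. We have not found these two
facts in the literature.

The definitions, the parameter scheme and the deformation to a graded
object come from [NS]. So does the way of forming the quotient, which is
Ramanathan's lemma; see also [N2]. The first fact is modelled on the
description of simple perverse sheaves as intermediate extensions [BBD].
For perverse sheaves on general stratified spaces, Lampetti [La] constructs
good moduli spaces, and Lampetti and Pernice [LP] show that traces of
monodromies along strata separate their points. That is the closest
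analogue of the first fact known to us.

The paper is arranged as follows. Section 2 recalls pre-$\D$-modules.
Section 3 proves the two facts and deduces the main theorem (Theorem
\ref{main}). Apart from standard foundations, its only input is Simpson's
theorem for a single module, on which [NS] and [N2] also rest.

Sections 4 and 5 are not needed for the main theorem. They recover the
other two constructions of [NS], namely the moduli of perverse sheaves and
the Riemann-Hilbert morphism.

\section{Pre-$\D$-modules}

Schemes are of finite type over $\C$, and points are closed points. Let $X$
be a smooth connected projective variety with an ample line bundle, and let
$S$ be a smooth divisor with components $S_a$. Let $\Lambda=\D_X[\log S]$
be the algebra generated by $\cO_X$ and the vector fields tangent to $S$.
All $\Lambda$-modules will be $\cO_X$-coherent. A {\sl logarithmic
connection} is a $\Lambda$-module without $\cO_X$-torsion.

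Let $\A_a$ be the abelian category of $\Lambda$-modules killed by the ideal
of $S_a$. Take local coordinates $x,y_1,y_2,\ldots$ with $S_a=\{x=0\}$. On
each object of $\A_a$ the field $x\partial_x$ induces a $\Lambda$-linear
endomorphism $\theta$, independent of the coordinates. For a logarithmic
connection $E$, the endomorphism $\theta$ of $E|S$ is the {\sl residue}
$R$. A subscript $a$ denotes restriction to $S_a$.

\begin{lemma}\label{free}
The objects of $\A_a$ are vector bundles on $S_a$, and so have finite
length. Logarithmic connections are vector bundles on $X$.
\end{lemma}

\begin{proof}
A coherent sheaf with a connection on a smooth variety is locally free.
Locally the $\partial/\partial y_j$ define a connection on any object of
$\A_a$, which gives the first claim. Hence a logarithmic connection has
constant fibre dimension on $X-S$ and on each $S_a$. These dimensions
agree, since a torsion-free sheaf is free at the generic point of $S_a$.
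\end{proof}

\begin{definition}
A {\sl pre-$\D$-module} $\EE=(E,F,t,s)$ consists of a logarithmic
connection $E$, a module $F=\bigoplus F_a$ with $F_a\in\A_a$, and
$\Lambda$-linear maps $t:E|S\to F$ and $s:F\to E|S$ with $st=R$ and
$ts=\theta$. A {\sl family} over $T$ is given by the same data on
$X\times T$, relative to $T$, with $E$ and $F$ flat over $T$ and with
pre-$\D$-modules as fibres.
\end{definition}

\paragraph{Example}
A logarithmic connection $E$ has the {\sl minimal} pre-$\D$-module
$$\mm(E)=(E,\ \im R,\ R,\ \text{inclusion}).$$

\begin{remark}\label{minimal}
We always have $\rk R_a\le\rk F_a$. Kernels and cokernels in $\A_a$ are
vector bundles, so equality holds if and only if $t_a$ is surjective and
$s_a$ is injective. In that case $s_a$ identifies $(F_a,t_a,s_a)$ with the
corresponding part of $\mm(E)$. In particular, equality holds if $F_a$ is
simple and $s_a$, $t_a$ are both nonzero.
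\end{remark}

\section{Semistability and moduli for pre-$\D$-modules}

\inter{Semistable modules}

The {\sl normalized Hilbert polynomial} of a nonzero torsion-free sheaf on
$X$ or on $S_a$ is its Hilbert polynomial divided by its rank. A
logarithmic connection, or an object of $\A_a$, is {\sl semistable} if no
nonzero $\Lambda$-submodule has a larger normalized Hilbert polynomial. A
nonzero one is {\sl stable} if every nonzero proper submodule has a smaller
one. A semistable module $E$ has a Jordan-H\"older filtration, whose
quotients are stable with the normalized Hilbert polynomial of $E$. Their
direct sum $\gr E$ is well defined up to isomorphism.

A pre-$\D$-module is {\sl semistable} if $E$ and all the $F_a$ are
semistable. Any of them may be zero.

\begin{lemma}\label{chern}
If $F\in\A_a$ is semistable, then all its nonzero subquotients have the
same normalized Hilbert polynomial. So $F$ is stable if and only if it is
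simple, and $\gr F$ is its semisimplification.
\end{lemma}

\begin{proof}
We use the familiar principle that residues determine Chern classes
(compare [EV, Appendix B]). On a simple object, $\theta$ is a scalar. Let
$L$ and $L'$ be simple with the same scalar. Then $\theta$ vanishes on
$L'\otimes L^\vee$, which is therefore a flat bundle on $S_a$. Thus
$\ch(L')\ch(L^\vee)=\rk L'\cdot\rk L$ in rational cohomology. Comparing
with the case $L'=L$ gives $\ch(L')/\rk L'=\ch(L)/\rk L$. By Riemann-Roch,
$L$ and $L'$ have the same normalized Hilbert polynomial.

Hence each generalized eigenbundle of $\theta$ on $F$ shares its normalized
Hilbert polynomial with all its composition factors. Being a direct summand
of the semistable module $F$, it also shares it with $F$.
\end{proof}

\inter{Reduced modules, S-equivalence and stability}

Let $\EE$ be semistable. A {\sl special subobject} is a pair of submodules
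$E'\subset E$ and $F'\subset F$ which are subbundles, are compatible with
$t$ and $s$, and are such that each of $E'$, $F'_a$ is zero or has the
normalized Hilbert polynomial of the module containing it. A {\sl special
filtration} is a finite increasing filtration by special subobjects, from
$0$ to $\EE$. Its graded object is a semistable pre-$\D$-module with the
same $\gr E$ and $\gr F_a$.

By Lemmas \ref{free} and \ref{chern}, {\sl the only condition on the
submodule $F'$ is compatibility with $t$ and $s$}. Moreover, let
$E'\subset E$ be any submodule with the normalized Hilbert polynomial of
$E$. Then $E/E'$ is torsion-free by semistability, so $E'$ is a subbundle
by Lemma \ref{free}. As $st=R$ preserves $E'|S$, we get a special subobject
\begin{equation}\label{sub}
\bigl(E',\ t(E'|S)\bigr).
\end{equation}

The {\sl reduced module} of $\EE$ is the tuple $(E,F,(u_a))$, where
$$u_a=s_a\otimes t_a\in
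\Hom_\Lambda(F_a,E|S_a)\otimes_\C\Hom_\Lambda(E|S_a,F_a).$$
If $u_a\ne0$, it determines $(s_a,t_a)$ up to a scalar automorphism of
$F_a$. So, up to isomorphism, each reduced module comes from exactly one
pre-$\D$-module having $s_a=t_a=0$ whenever $u_a=0$. We identify the
reduced module with this representative when speaking of subobjects and
filtrations.

\begin{definition}
{\sl S-equivalence} of semistable reduced modules is the equivalence
relation generated by isomorphism and by passage to the graded object of a
special filtration. Semistable pre-$\D$-modules are S-equivalent if their
reduced modules are. A semistable reduced module is {\sl stable} if every
special subobject has $E'\in\{0,E\}$ and $F'_a\in\{0,F_a\}$ for all $a$.
\end{definition}

These are the notions of [NS, 4.9--4.13]. A special filtration remains one
when some $s_a$ and $t_a$ are replaced by zero. So every semistable
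pre-$\D$-module is S-equivalent to the graded object of any of its special
filtrations.

\inter{A criterion for S-equivalence}

\begin{proposition}\label{key}
Two semistable pre-$\D$-modules $\EE$ and $\EE'$ are S-equivalent if and
only if $\gr E\cong\gr E'$ and $\gr F_a\cong\gr F'_a$ for all $a$.
\end{proposition}

\begin{proof}
Necessity is clear. For sufficiency we bring $\EE$ to a normal form by
passing to graded objects.

Apply (\ref{sub}) to the steps of a Jordan-H\"older filtration of $E$, and
add $\EE$ as a last step. Passing to the graded object, we may assume
$E=\gr E$. Next use the special filtration
$$0\ \subset\ (0,\ \im t\cap\ker s)\ \subset\ (E,\ \im t)\ \subset\ (E,F).$$
The map $s$ identifies its middle quotient with $\mm(E)$. The sum of the
other two quotients has the form $(0,K,0,0)$. Finally, a composition series
of $K$ lets us assume that $K$ is semisimple. Thus $\EE$ is S-equivalent to
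$$\mm(\gr E)\oplus(0,K,0,0).$$
If $\bar R$ is the residue of $\gr E$, then
$\gr F_a\cong\gr(\im\bar R_a)\oplus K_a$. Counting multiplicities of simple
objects, we see that $\gr E$ and the $\gr F_a$ determine $K$.
\end{proof}

\inter{A criterion for stability}

\begin{proposition}\label{stable}
A semistable reduced module is stable if and only if

(i) $E$ is stable or zero, and

(ii) for each $a$, either $F_a$ is stable or $\rk R_a=\rk F_a$.
\end{proposition}

\begin{proof}
Suppose it is stable. Then (\ref{sub}) gives (i). If $u_a\neq0$, the
subobjects $(E,\im t)$ and $(0,\ker s)$ show that $t_a$ is surjective and
$s_a$ is injective, so $\rk R_a=\rk F_a$. If $u_a=0$, every submodule
$F'\subset F_a$ gives a special subobject $(0,F')$, so $F_a$ is simple or
zero. This proves (ii).

Conversely, assume (i) and (ii), and let $(E',F')$ be a special subobject.
Then $E'$ is $0$ or $E$. If $F_a$ is stable, $F'_a$ is $0$ or $F_a$. If
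$\rk R_a=\rk F_a$, then $E'=0$ forces $F'_a\subset\ker s_a=0$, and $E'=E$
forces $F'_a\supset\im t_a=F_a$.
\end{proof}

\inter{The parameter scheme and its quotient}

We use the following three published results.

\medskip
(A) [S, Theorems 3.8 and 4.7]. Fix a polynomial $p$, take $N\gg0$, and put
$n=p(N)$. For any flat family $\mathcal E$ over $T$ of semistable
$\Lambda$-modules with Hilbert polynomial $p$, the direct image of
$\mathcal E(N)$ on $T$ is locally free of rank $n$ and commutes with base
change. Families with a basis of this direct image are represented by a
quasiprojective scheme $Q$, in which the stable modules form an open set.
The action of $GL(n)$ by change of basis has a quasiprojective good
quotient $Q\to M$. Two points have the same image if and only if their
modules have isomorphic $\gr$. (Simpson uses $SL(n)$. This comes to the
same, as scalars act trivially on $Q$.)

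\medskip
(B) [EGA, 7.7.8, 7.7.9]. Let $\mathcal U$ and $\mathcal V$ be coherent on
$X\times T$, with $\mathcal V$ flat over $T$. The functor
$T'\mapsto\Hom(\mathcal U_{T'},\mathcal V_{T'})$ is represented by a linear
scheme over $T$, that is, by the spectrum of the symmetric algebra of a
coherent sheaf. In particular, the vanishing of a map
$\mathcal U\to\mathcal V$ defines a closed subscheme of $T$.

\medskip
(C) [MFK, Theorem 1.1]. Let a reductive group $\Gamma$ act on $\Spec B$.
Then $B^\Gamma$ is finitely generated, and the good quotient
$\Spec B\to\Spec B^\Gamma$ is a surjective categorical quotient. It sends
closed invariant sets to closed sets, and its formation commutes with base
change on $\Spec B^\Gamma$.

\medskip
Let $i$ run over $0$ and the indices $a$. Fix Hilbert polynomials $p_0$ for
$E$ and $p_a$ for $F_a$, and take $Q_i\to M_i$ and $n_i$ from (A). If
$p_i=0$, both schemes are a point. Using (B), replace $Q_a$ by the closed
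invariant subscheme where the ideal of $S_a$ kills the module, and replace
$M_a$ by the quotient of this subscheme, which is closed in $M_a$. Put
$$Q=\prod Q_i,\qquad M=\prod M_i,\qquad \Gamma=\prod GL(n_i).$$

The universal $E$ is flat with locally free fibres. So it is locally free,
and $E|S$ is flat over $Q$. An $\cO$-linear map $h$ is $\Lambda$-linear
exactly when the $\cO$-linear map $\nabla h-(1\otimes h)\nabla$ vanishes.
Hence by (B) the $\Lambda$-linear maps $s_a$ and $t_a$ are represented by
linear schemes $A_a$ and $B_a$ over $Q$. In the fibre product of all these,
the equations $st=R$ and $ts=\theta$ define a closed subscheme $H$. It
represents families of semistable pre-$\D$-modules with bases as in (A),
and $\Gamma$ acts on it by changing the bases.

The composite $f:H\to Q\to M$ is affine and $\Gamma$-invariant. Put
$$\cP=\Spec_M\,(f_*\cO_H)^\Gamma .$$
By (C), applied over the affine open sets of $M$, the map $q:H\to\cP$ is a
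good quotient and $\cP\to M$ is affine of finite type.

\inter{Points of the moduli}

A {\sl coarse moduli scheme} means a scheme which is universal among those
receiving a natural transformation from the functor of families.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety with an ample line bundle, let
$S\subset X$ be a smooth divisor, and fix Hilbert polynomials $p_i$.

(1) The scheme $\cP$ is quasiprojective, and is a coarse moduli scheme for
semistable pre-$\D$-modules with these Hilbert polynomials.

(2) Its points are in bijection with the S-equivalence classes. Moreover
$\cP\to M$ is injective on points.

(3) The S-equivalence class of a stable reduced module is its isomorphism
class. More precisely, a semistable reduced module is stable if and only if
it has this property and each of its automorphisms is a scalar on $E$ and
on each $F_a$.

(4) The isomorphism classes of stable reduced modules are the points of an
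open subscheme $\cP^s\subset\cP$, which is a coarse moduli scheme for them.
\end{theorem}

\begin{proof}
(1) The scheme $\cP$ is affine and of finite type over the quasiprojective
scheme $M$, so it is quasiprojective. Any family admits bases locally on
its parameter scheme, and two choices differ by a morphism to $\Gamma$. So
natural transformations from the functor of families to a scheme $Y$ are
the same as invariant morphisms $H\to Y$. By (C), these are the same as
morphisms $\cP\to Y$.

\medskip
(2) The map $q$ is surjective. If two pre-$\D$-modules have the same image
in $M$, they are S-equivalent by (A) and Proposition \ref{key}. It remains
to see that S-equivalent ones have the same image in $\cP$.

A family over the affine line whose fibres at all $z\ne0$ are isomorphic to
$\EE$ maps to a single point of $\cP$. Multiplying $s_a$ and $t_a$ by $z$,
for those $a$ with $u_a=0$, gives such a family. Its fibre at $0$ is the
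representative of the reduced module of $\EE$. For a special filtration
$(\EE_k)$, the Rees module $\bigoplus_k\EE_kz^k\subset\EE[z,z^{-1}]$ is
another such family. Its fibre at $0$ is the graded object. These two
operations generate S-equivalence.

\medskip
(3) Let $\EE$ be a stable reduced module and let $\EE'$ be S-equivalent to
it. By Proposition \ref{stable}, $E$ is stable or zero. Since
$\gr E'\cong E$, we may assume $E'=E$. Fix $a$. If $\rk R_a=\rk F_a$, then
both modules agree with $\mm(E)$ along $S_a$, by Remark \ref{minimal}.
Otherwise $F_a$ is simple, so $F'_a\cong F_a$, and the same remark gives
$u_a=0$ and $u'_a=0$. Hence $\EE'\cong\EE$.

An automorphism of $\EE$ is a scalar on $E$ and on each stable $F_a$. On
any other nonzero $F_a$, the map $t_a$ is surjective and $u_a\ne0$. The
automorphism $g_a$ of $F_a$ then makes $g_at_a$ proportional to $t_a$, so
it too is a scalar.

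Conversely, suppose $\EE$ has both properties. The graded object of any
special filtration is isomorphic to $\EE$, and it has the automorphism
which is $2^k$ in degree $k$. So each of $E$ and the $F_a$ lies in a single
degree. Thus $\EE$ is stable.

\medskip
(4) Let $H^s\subset H$ be the set where the reduced module is stable. The
number $\rk F_a$ is fixed by $p_a$ and bounds $\rk R_a$, which can be
computed at any one point of $S_a$. So $\rk R_a=\rk F_a$ is an open
condition, and $H^s$ is open by (A) and Proposition \ref{stable}. By (2)
and (3), it is a union of fibres of $q$. Hence
$$\cP^s=\cP-q(H-H^s)$$
is open, has inverse image $H^s$, and has the stated points. As in (1), it
is a coarse moduli scheme for pre-$\D$-modules whose reduced module is
stable.

The same holds if one uses families of reduced modules. By their definition
in [NS], such families, with bases, are represented by the scheme $Z$ over
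$Q$ of tuples $(u_a)$, where $u_a$ lies in the schematic image of
$A_a\times_QB_a\to A_a\otimes B_a$ and has contractions $R_a$ and $\theta$.
The scalars of $GL(n_a)$ act with opposite weights on $s_a$ and $t_a$.
Their invariants are generated over $\cO_Q$ by the products of a coordinate
of $s_a$ with one of $t_a$, which are the coordinates of $u_a$. The
equations of $H$ have weight zero and become those of $Z$. So $Z$ is the
quotient of $H$ by these scalars, and $Z\to\cP$ is again a good quotient by
$\Gamma$. The argument of (1) applies to its restriction over $\cP^s$.
\end{proof}

\begin{remark}
The condition on automorphisms in (3) cannot be dropped; this is the
erratum in [N2]. Take $X=\mathbb P^1$, $S=\{\infty\}$,
$E=(\cO,d)^{\oplus2}$ and $F=0$. This module is not stable. But anything
S-equivalent to it has $F=0$, hence zero residue, and so is the trivial
flat bundle of rank two.
\end{remark}

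\section{Moduli for perverse sheaves}

Fix finitely generated groups $G$ and $G_a$, central elements
$\tau_a\in G_a$, and homomorphisms $\phi_a:G_a\to G$. A {\sl finite
description} consists of finite dimensional representations $(W,\rho)$ of
$G$ and $(W_a,\rho_a)$ of $G_a$, with $G_a$-linear maps $C_a:W\to W_a$ and
$V_a:W_a\to W$ such that
$$V_aC_a=\rho\phi_a(\tau_a)-1,\qquad C_aV_a=\rho_a(\tau_a)-1.$$

In the geometric case, $G=\pi_1(X-S)$ and $G_a=\pi_1(N_a-S_a)$, where $N_a$
is the normal bundle of $S_a$. The element $\tau_a$ is the loop in a fibre,
and $\phi_a$ comes from a tubular neighbourhood. By Verdier [Ve], finite
descriptions are then equivalent to perverse sheaves constructible for the
stratification $(X-S,S)$. As in [NS], families of perverse sheaves are
understood as families of finite descriptions.

\begin{theorem}\label{betti}
Finite descriptions of given dimensions have an affine coarse moduli scheme
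$\F$ of finite type, whose points are their Jordan-H\"older classes. Its
coordinate ring is generated by the functions $\tr\rho(g)$ and
$\tr\rho_a(g)$.
\end{theorem}

The first sentence is [NS, Theorem 6.1].

\begin{proof}
Choose finite generating sets of the groups, closed under inversion. Form
the quiver with vertices $0$ and $a$, a loop for each generator, and arrows
$C_a$ and $V_a$. Finite descriptions on fixed vector spaces form a closed
subscheme of its representation space, invariant under
$GL(W)\times\prod GL(W_a)$. Let $\F$ be the quotient given by (C). It is a
coarse moduli scheme by the argument of Theorem \ref{main}(1).

The invariant functions on the representation space of a quiver are
generated by traces along oriented cycles [LBP, Theorem 1]. By reductivity
they surject onto the functions on $\F$. A cycle avoiding the vertex $0$
gives some $\tr\rho_a(g)$. A cycle through $0$ is a product of factors
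$\rho(g)$ and
$$V_a\,\rho_a(g)\,C_a=\rho\phi_a(g\tau_a)-\rho\phi_a(g),$$
so its trace is a linear combination of the $\tr\rho(g)$. This proves the
last assertion.

Two finite descriptions therefore give the same point if and only if their
representations $\rho$ and $\rho_a$ have the same characters, that is, the
same semisimplifications. This is equivalent to having the same
Jordan-H\"older class. Indeed, the proof of Proposition \ref{key} applies
with $(C_a,V_a,\tau_a-1)$ in place of $(t_a,s_a,\theta)$ and with all
filtrations allowed.
\end{proof}

\section{The Riemann-Hilbert morphism}

We first recall the functor to be represented [NS, 3.6 and section 7]. An
object $F_a$ of $\A_a$ pulls back to a flat bundle $\pi^*F_a$ on $N_a-S_a$,
on which $\tau_a$ acts by $e^{-2\pi i\theta}$. This works in families as
well.

A logarithmic connection $E$ has {\sl good residual eigenvalues} if no two
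eigenvalues of any $R_a$ differ by a nonzero integer. In that case the
classical theory of regular singularities identifies the monodromy of $E$,
restricted to $G_a$, with that of $\pi^*(E|S_a)$, functorially in $E$. The
finite description $\rh(\EE)$ consists of the monodromies $\rho$ of $E$ and
$\rho_a$ of $\pi^*F_a$, with
$$C_a=t_a\circ\frac{e^{-2\pi i\theta}-1}{\theta},\qquad V_a=s_a.$$

The coefficients of the characteristic polynomial of $R_a$ are invariant
functions on $H$, hence functions on $\cP$. So good residual eigenvalues
define a subset $\cP_g\subset\cP$ which is open in the complex topology.

\begin{theorem}
There is an analytic morphism $\cP_g\to\F$ which sends the class of $\EE$
to the class of $\rh(\EE)$.
\end{theorem}

\begin{proof}
By Theorem \ref{betti}, finitely many traces embed $\F$ as a closed
subscheme of $\C^m$. Monodromy depends holomorphically on parameters, also
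over a nonreduced base [D, I.2.23]. So each of these traces is an
$SL(n_i)$-invariant holomorphic function on one of the $Q_i$. Such
functions descend to $M_i$, because $Q_i\to M_i$ is also a categorical
quotient among analytic spaces [S, Proposition 5.5]. Composing with
$\cP\to M$ gives an analytic morphism $\psi:\cP\to\C^m$, which has the
required values on $\cP_g$.

It remains to see that $e\circ\psi=0$ on the possibly nonreduced space
$\cP_g$, for each equation $e$ of $\F$. It suffices to check this on each
infinitesimal neighbourhood $Y$ of a point of $\cP_g$. By (C), functions on
$Y$ inject into functions on $q^{-1}(Y)$. So it suffices to check it on
each local Artinian subscheme $\Spec B$ of $q^{-1}(Y)$.

The family over $\Spec B$ can be viewed as a single pre-$\D$-module with an
action of $B$. Its residual eigenvalues are those of the closed fibre, so
they are good. By functoriality, $\rh$ supplies $B$-linear maps $C_a$ and
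$V_a$ between its monodromy representations, which are free $B$-modules.
Their traces therefore define a $B$-point of $\F$, as required.
\end{proof}

\begin{remark}
We do not claim the further assertion of [NS, Theorem 8.8], that $\rh$ is a
local isomorphism, because it needs extra hypotheses.

For moduli schemes, take $X=\mathbb P^1$ and let $S$ consist of four
points. Give $\cO(-1)$ the logarithmic connection with all residues $1/4$,
and give $\cO$ the trivial connection. A nonzero section $\omega$ of
$\Omega^1[\log S]\otimes\cO(-1)\cong\cO(1)$ defines a triangular connection
$E_\omega$ on $\cO(-1)\oplus\cO$. Its only invariant line subbundle is
$\cO(-1)$. So it is stable, and it determines $\omega$ up to a scalar. The
$\mm(E_\omega)$ then form a curve in $\cP_g$ on which all the traces are
constant. Such contracted curves are well known from [IIS].

For stacks, take $S=\{\infty\}$ and $\EE=\mm(\cO(S))\oplus(0,\C,0,0)$. Its
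automorphism group has dimension two. But $\rh(\EE)$ has $W=\C$,
$W_a=\C^2$, $C_a=0$ and $V_a\neq0$, and its automorphism group has
dimension three.
\end{remark}

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\parindent=0pt\parskip=4pt

[BBD] Beilinson, A., Bernstein, J., Deligne, P.: Faisceaux pervers.
Ast\'erisque 100 (1982).

[D] Deligne, P.: {\sl \'Equations diff\'erentielles \`a points singuliers
r\'eguliers}. Lecture Notes in Math. 163, Springer (1970).

[EGA] Grothendieck, A.: \'El\'ements de g\'eom\'etrie alg\'ebrique III,
seconde partie. Publ. Math. I.H.E.S. 17 (1963).

[EV] Esnault, H., Viehweg, E.: Logarithmic de Rham complexes and vanishing
theorems. Invent. Math. 86 (1986) 161--194.

[IIS] Inaba, M., Iwasaki, K., Saito, M.-H.: Moduli of stable parabolic
connections, Riemann-Hilbert correspondence and geometry of Painlev\'e
equation of type VI, Part I. arXiv:math/0309342.

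[La] Lampetti, E.: Good moduli for moduli of objects. arXiv:2510.23835.

[LP] Lampetti, E., Pernice, M.: (Quasi-)affineness of perverse character
varieties. arXiv:2605.25069.

[LBP] Le Bruyn, L., Procesi, C.: Semisimple representations of quivers.
Trans. Amer. Math. Soc. 317 (1990) 585--598.

[MFK] Mumford, D., Fogarty, J., Kirwan, F.: {\sl Geometric invariant
theory}, third edition. Springer (1994).

[N1] Nitsure, N.: Moduli of semistable logarithmic connections. J. Amer.
Math. Soc. 6 (1993) 597--609.

[N2] Nitsure, N.: Moduli of regular holonomic $\D$-modules with normal
crossing singularities. arXiv:alg-geom/9703012.

[NS] Nitsure, N., Sabbah, C.: Moduli of pre-$\D$-modules, perverse sheaves
and the Riemann-Hilbert morphism -I. Math. Ann. 306 (1996) 47--73. Our
numbering follows arXiv:alg-geom/9503021.

[S] Simpson, C.: Moduli of representations of the fundamental group of a
smooth projective variety I. Publ. Math. I.H.E.S. 79 (1994) 47--129.

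[Ve] Verdier, J.-L.: Prolongements de faisceaux pervers monodromiques.
Ast\'erisque 130 (1985) 218--236.

\endgroup
\end{document}
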